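\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Mem}{\mathrm{Mem}}
\newcommand{\FOt}{FO$^2$}
\newcommand{\Exp}{\textsc{ExpTime}}

\begin{document}

\title{Three Is a Crowd: Sequence and Tree Interpolants\\
in the Guarded and Two-Variable Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a logic with Craig interpolation, every inconsistent sequence or tree of formulas has a sequence or tree interpolant. The guarded fragment GF and the two-variable fragment \FOt{} lack Craig interpolation, but Jung and Wolter showed that one can still decide whether \emph{two} formulas have an interpolant. We determine exactly how far this extends. For three formulas the problem is undecidable in both logics. For any number of formulas, it is decidable if and only if the regions of the tree in which symbols may be shared are pairwise nested or disjoint. With $h$ levels of nesting, the problem for GF is $(h{+}2)$-\Exp-complete, and $(h{+}1)$-\Exp-complete for bounded width. With unbounded nesting it is \textsc{Tower}-complete in both logics. The same dichotomy holds for the triguarded fragment, where decidability is new already for two formulas. We also prove that GF has the finite bisimilar model property, answering a question of Kurucz, Wolter, and Zakharyaschev.
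\end{abstract}

\section{Introduction}

An \emph{interpolant} for two mutually inconsistent formulas is a consequence of the first that contradicts the second and uses only their common symbols. A logic has the \emph{Craig interpolation property} (CIP) if one always exists. The guarded fragment (GF) and the two-variable fragment (\FOt) of first-order logic do not have the CIP. Jung and Wolter~\cite{JW} proved that, nevertheless, it is decidable in both logics whether a given pair of formulas has an interpolant.

Many uses of interpolation involve more than two formulas. A \emph{sequence interpolant} for $\varphi_1,\dots,\varphi_m$ consists of formulas $\theta_0=\top,\theta_1,\dots,\theta_m=\bot$ with
\[
\theta_{i-1}\wedge\varphi_i\models\theta_i ,
\]
where $\theta_i$ uses only symbols that occur both in $\varphi_1,\dots,\varphi_i$ and in $\varphi_{i+1},\dots,\varphi_m$. \emph{Tree interpolants} are the analogue for formulas placed at the nodes of a tree. We mention two settings in which they arise.

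\smallskip\noindent\emph{Verification.}
An infeasible program path is described by an inconsistent sequence of formulas, and a sequence interpolant is a Hoare-style proof of its infeasibility~\cite{HJMM,McM}. Procedure calls lead to trees~\cite{HHP}, and tree interpolants are solutions of recursion-free Horn constraints~\cite{RHK}.

\smallskip\noindent\emph{Modular knowledge bases.}
When several modules together entail a statement, one wants a summary of each module, in its shared vocabulary, such that the summaries still entail the statement. This is \emph{parallel interpolation}, the tool behind decomposition theorems for theories and ontologies~\cite{KM,KLPW}. It is tree interpolation for a star.

\smallskip
Under the CIP, all these objects are obtained by interpolating one edge at a time. Without the CIP, an unlucky choice at one edge can leave the next edge without an interpolant. So a decision procedure for pairs does not tell us whether it is possible to live without the CIP in these settings. We give a complete answer to this question. It covers GF, \FOt, and the triguarded fragment TGF~\cite{KRS}, which contains the equality-free parts of both.

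The answer depends on how symbols are shared. The \emph{scope} of a symbol is the smallest connected set of nodes containing all formulas that use it. A \emph{pattern} is a finite rooted tree $T$ with a family $\F$ of connected sets of at least two nodes, where $T\in\F$. An instance of the pattern assigns formulas to the nodes of $T$ so that every scope is a singleton or belongs to $\F$. The pattern is \emph{laminar} if any two members of $\F$ are nested or disjoint. Its \emph{height} is the largest number of sets in a chain in $\F$. The \emph{width} of an instance is the maximum of the arities of its symbols and its number of free variables.

\begin{theorem}\label{thm:main}
Fix a pattern, and consider the problem of deciding whether an instance has a tree interpolant.

(i) If the pattern is not laminar, the problem is undecidable (r.e.-complete) for each of GF, \FOt, and TGF. In particular, sequence and parallel interpolant existence are undecidable for three formulas.

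(ii) If the pattern is laminar of height $h$, the problem is $(h{+}2)$-\Exp-complete for GF and TGF. For GF it is $(h{+}1)$-\Exp-complete if the width is bounded by a constant $c\geq 3$.

(iii) If the pattern is laminar of height $h$, the problem for \FOt{} is $(h{+}1)$-\Exp-hard and in \textsc{coN}$(2h{+}3)$\Exp.

If a laminar pattern is part of the input, the problem is \textsc{Tower}-complete for all three logics.
\end{theorem}

Two formulas form a laminar pattern of height one. In that case (ii) recovers the bounds for GF from~\cite{JW}, and it shows that Craig interpolant existence in TGF is 3-\Exp-complete. We also show that, in laminar instances, the absence of a GF- or \FOt-interpolant is witnessed by \emph{finite} bisimilar models. For GF this is stated as open in~\cite{KWZ}, already for two formulas.

All proofs rest on a characterization by bisimulations: there is no tree interpolant iff the formulas have models that are pairwise bisimilar in their shared signatures. It is known that one formula can force two points in a model of another to be bisimilar. If two formulas do so for incomparable signatures, then the two bisimilarity relations alternate along an infinite row, and this yields a grid. If the signatures are nested, then so are the bisimilarity relations. We then describe each class by the set of descriptions of its subclasses and show that classes with equal descriptions can be merged. Each level of nesting costs one exponential, and a hierarchy of counters shows that this cost is unavoidable.

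\section{Related Work}

The closest work is~\cite{JW}. We use three of its ideas: the characterization by joint consistency, mosaics, and the use of a hidden triangle to run a counter in all phases at once. Mosaics are essentially the lowest level of the profiles in Section~\ref{sec:gf}. Similar ideas were developed for description logics in~\cite{AJMOW}, and~\cite{KWZ} surveys interpolant existence in general. We are not aware of earlier work on the existence of sequence or tree interpolants in logics without the CIP.

Known undecidability results in this area either strengthen the logic or ask for a stronger kind of interpolant. Interpolant existence is undecidable for \FOt{} with two equivalence relations~\cite{WZ}, as is the separation of two-variable formulas with counting by \FOt-formulas~\cite{KTWZ}. For GF and \FOt, conservative extensions and uniform interpolant existence are undecidable~\cite{JLMSW}. Theorem~\ref{thm:main}(i) concerns the unextended logics, and objects whose existence would follow from the CIP alone.

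The dichotomy resembles one from distributed synthesis. There, hierarchically informed processes give a decidable but non-elementary problem, and incomparably informed processes give an undecidable one~\cite{PnR,FS}. We do not use those results, but crossing scopes play the role of their information forks.

\section{Preliminaries}

Signatures are finite and relational, without constants. Nullary symbols are allowed. GF-formulas are built from $\top$, atoms, and equalities by Boolean connectives and guarded quantification $\exists\bar y(\alpha\wedge\chi)$, where $\alpha$ is an atom or equality containing all free variables of $\chi$. \FOt{} consists of the first-order formulas, with equality, in two variables.

TGF has no equalities between distinct variables and requires guards only for subformulas with at least three free variables. As in~\cite{KRS}, we treat it as equality-free GF with a built-in binary symbol $U$ that holds for all pairs. When dealing with TGF, we count $U$ as a member of every signature.

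Throughout, $\Lo$ is one of these three logics, and $\Lo(\tau)$ is its set of formulas over $\tau$. We put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. A number is \emph{$k$-exponential} if it is at most $\exp_k(p(n))$ for a polynomial $p$ in the input size $n$.

A tuple is \emph{$\tau$-guarded} if it has at most one distinct element or all its elements occur in one tuple of a $\tau$-relation. A \emph{GF$(\tau)$-bisimulation} between $\A$ and $\B$ is a set $I$ of finite partial $\tau$-isomorphisms with the following \emph{forth} property, and the symmetric \emph{back} property. For every $p\in I$ and every $\tau$-guarded $\bar c$ in $\A$, some $p'\in I$ is defined exactly on the elements of $\bar c$ and agrees with $p$ where both are defined. We write $\A,\bar a\sim_\tau\B,\bar b$ if $\bar a\mapsto\bar b$ belongs to such a set. The same definition, with $U\in\tau$, is used for TGF.

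An \emph{\FOt$(\tau)$-bisimulation} is a relation $Z$ whose domain is all of $\A$, whose range is all of $\B$, and which preserves atomic $\tau$-types. Moreover, if $aZa'$ and $b\neq a$, then there is $b'\neq a'$ such that $bZb'$ and $(a,b)\mapsto(a',b')$ is a partial $\tau$-isomorphism, and symmetrically. For \FOt, $\A,\bar a\sim_\tau\B,\bar b$ means that $\bar a\mapsto\bar b$ is a partial $\tau$-isomorphism contained in such a relation.

In each case, $\sim_\tau$ is an equivalence relation that is inherited by subtuples and by smaller signatures. We use the following standard facts.

\begin{lemma}[see {\cite[Lemma~1]{JW}}]\label{lem:bisim}
For $\Lo\in\{\text{GF},\text{FO}^2\}$, pointed structures related by $\sim_\tau$ satisfy the same $\Lo(\tau)$-formulas. The converse holds for $\omega$-saturated structures.
\end{lemma}

Every satisfiable GF-formula has a finite model~\cite{Gr}, and every satisfiable \FOt-formula has a model of exponential size~\cite{GKV}.

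Finally, every formula $\varphi(\bar x)$ has a \emph{normal form} $Z(\bar x)\wedge\psi$, computable in polynomial time, that uses fresh symbols. It entails $\varphi$, and every pointed model of $\varphi$ can be expanded to a model of it~\cite{Gr,GKV,KRS}. For GF and TGF, $\psi$ is a conjunction of \emph{universal conjuncts} $\forall\bar y(\alpha\to\chi)$ and \emph{witness conjuncts}
\[
\forall\bar y\,\big(R(\bar y)\to\exists\bar z\,(\beta(\bar y,\bar z)\wedge\chi)\big),
\]
with $\chi$ quantifier-free, and the width does not increase. For \FOt, the conjuncts have the form $\forall x\forall y\,\chi$ or $\forall x\exists y\,\chi$.

\section{Tree Interpolants and Joint Consistency}

An \emph{instance} is a family $(\varphi_v(\bar x))_{v\in T}$ of $\Lo$-formulas indexed by a finite rooted tree. For a nonempty $S\subseteq T$, let $\sigma_S$ be the set of symbols whose scope contains $S$. We abbreviate $\sigma_{\{v\}}$ and $\sigma_{\{u,v\}}$ to $\sigma_v$ and $\sigma_{uv}$. A symbol is \emph{private} if its scope is a singleton. We can always enlarge a scope by adding tautologies to the formulas, and in reductions we do so tacitly.

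A \emph{tree interpolant} is a family of $\Lo$-formulas $\theta_v(\bar x)$ with $\theta_v=\bot$ at the root, $\theta_v\in\Lo(\sigma_{uv})$ whenever $u$ is the parent of $v$, and
\[
\varphi_v\wedge\bigwedge_{v'\text{ child of }v}\theta_{v'}\ \models\ \theta_v
\qquad\text{for all }v\in T.
\]
The instance is \emph{jointly $\Lo$-consistent} if there are pointed $\sigma_v$-structures with $\A_v\models\varphi_v(\bar a_v)$ and
\[
\A_u,\bar a_u\sim_{\sigma_{uv}}\A_v,\bar a_v\qquad\text{for all }u,v\in T.
\]
Since scopes are connected, it suffices to require this for adjacent $u$ and $v$.

\begin{lemma}\label{lem:char}
An instance has no tree interpolant in $\Lo$ iff it is jointly $\Lo$-consistent.
\end{lemma}

\begin{proof}
For TGF, we allow equality in interpolants for the moment, so that Lemma~\ref{lem:bisim} applies.

Suppose that there are both witnesses of joint consistency and a tree interpolant. By Lemma~\ref{lem:bisim} and induction from the leaves, $\A_v\models\theta_v(\bar a_v)$ for all $v$. This is impossible at the root.

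Conversely, define $\Gamma_v$ and $\Theta_v$ from the leaves upwards. The set $\Gamma_v$ consists of $\varphi_v$ and the formulas in $\Theta_{v'}$ for the children $v'$ of $v$. If $v$ has parent $u$, then $\Theta_v$ is the set of $\Lo(\sigma_{uv})$-consequences of $\Gamma_v$. If $\Gamma_v$ is unsatisfiable at the root, then compactness, applied from the root downwards, gives a tree interpolant.

Otherwise we choose $\omega$-saturated pointed models of all $\Gamma_v$, starting at the root. Suppose that $\A_u,\bar a_u$ has been chosen and $v$ is a child of $u$. The $\Lo(\sigma_{uv})$-theory of $\A_u,\bar a_u$ is consistent with $\Gamma_v$, since otherwise $\Theta_v\subseteq\Gamma_u$ would contain a formula false in $\A_u,\bar a_u$. Let $\A_v,\bar a_v$ be an $\omega$-saturated model of both. By Lemma~\ref{lem:bisim}, these models witness joint consistency.

It remains to remove equality from interpolants for TGF. Let $\A^\ast$ have domain $A\times\mathbb N$, where an atom holds iff its projection holds in $\A$. The projection preserves equality-free formulas. For every guarded $\theta$ there is an equality-free guarded $\theta^\circ$ in the same signature such that $\A\models\theta^\circ(\bar a)$ iff $\A^\ast\models\theta(\bar b)$, whenever $\bar b$ consists of distinct elements projecting to $\bar a$. To obtain it, split each quantifier into cases according to which variables coincide, identify these variables, and replace equalities between distinct variables by $\bot$. Evaluating the required entailments in $\A^\ast$ shows that if $(\theta_v)$ is a tree interpolant, then so is $(\theta_v^\circ)$.
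\end{proof}

In particular, the choice of the root does not matter. Our lower bounds use the following formulas from~\cite{JW}, which put $x$ on a $P$-triangle. For GF and TGF, let $\Delta_P(x)$ be
\[
\exists yz\,\big(G(x,y,z)\wedge P(x,y)\wedge P(y,z)\wedge P(z,x)\big).
\]
For \FOt, let $\Delta_P(x)$ say that $x$ is the only element of $Y$ and that a $P$-path of length three leads from $x$ into $Y$. The symbols $G$ and $Y$ are always fresh and private. We write $\omega\A$ for the disjoint union of countably many copies of $\A$. Distances are taken in the Gaifman graph, ignoring $U$.

\begin{lemma}\label{lem:tri}
Let $P\in\tau$ and $G,Y\notin\tau$.

(a) If $\A,a$ is $\tau$-bisimilar to a pointed model of $\Delta_P$, then for every $m$ there is a $P$-path of length $3m$ from $a$ to some $a'$ with $\A,a'\sim_\tau\A,a$.

(b) Let $\A$ be a $\tau$-structure with unary and binary relations. Let $f$ be an automorphism of $\A$ such that a $P$-path of length three leads from $a$ to $f(a)$. Suppose that every power of $f$ other than the identity moves every element by distance at least three. Then $\omega\A,a$ is $\tau$-bisimilar to a pointed model of $\Delta_P$.
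\end{lemma}

\begin{proof}
For (a), go around the triangle $m$ times and match the steps in $\A$.

For (b), let $\B$ be the quotient of $\A$ by the orbits of $f$, and let $\pi$ be the projection. Then $\pi(a)$ lies on a $P$-triangle, so $\omega\B,\pi(a)$ can be expanded to a model of $\Delta_P$. An element $b$ has no neighbor in its own orbit and at most one neighbor in any other orbit. Hence $\pi$ is a partial isomorphism on adjacent pairs. Also, every edge at $\pi(b)$ lifts to an edge at $b$.

Take all partial isomorphisms from $\omega\A$ to $\omega\B$ that are defined on at most two elements and send copies of $b$ to copies of $\pi(b)$. A move to an adjacent element is answered by projecting or lifting. Any other move is answered in a fresh copy. This gives a bisimulation for each of the three logics.
\end{proof}

\begin{example}\label{ex}\upshape
Let $\gamma$ say that a private predicate $E$ changes its truth value along every $P_1$-edge and every $P_2$-edge. Consider the sequence $\Delta_{P_1},\gamma,\Delta_{P_2}$. Each $\Delta_{P_i}$ contradicts $\gamma$. So $\top$ is an interpolant for the first cut, and $\bot$ is one for the second.

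Yet there is no sequence interpolant. The Cayley graph of the free group on $s_1,s_2$, with $P_i$-edges from $g$ to $gs_i$, can be expanded to a model of $\gamma$. Lemma~\ref{lem:tri}(b) applies to left multiplication by $s_i^3$, for both $i$. Thus the instance is jointly consistent.\hfill$\dashv$
\end{example}

\section{Undecidability for Crossing Scopes}

We prove Theorem~\ref{thm:main}(i). Interpolant existence is r.e., because one can enumerate candidates together with first-order proofs. For hardness we use the domino problem. A Wang tile has a left, right, top, and bottom color. By compactness, a finite set of tiles can tile $\mathbb Z^2$ iff it can tile $\mathbb N^2$. The sets that cannot do so form an r.e.-complete problem~\cite{Be}.

Since the pattern is not laminar, there are $S_1,S_2\in\F$ and nodes
\[
u_1\in S_1\setminus S_2,\quad u\in S_1\cap S_2,\quad u_2\in S_2\setminus S_1 .
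\]
Given a set of tiles, we use binary symbols $P_1,P_2,R$ with scope $T$, and for each color $c$ a unary symbol $C^i_c$ with scope $S_i$. We place $\Delta_{P_i}(x)$ at $u_i$, a formula $\gamma(x)$ at $u$, and $\top$ elsewhere. The formula $\gamma$ has a private unary symbol $E$ and one private unary symbol for each tile. It states $E(x)$ and the following conditions.
\begin{enumerate}
\item Every element carries exactly one tile and has an $R$-successor.
\item Along an $R$-edge, $E$ keeps its truth value, and the top color of the source is the bottom color of the target.
\item Along $P_1$-edges and $P_2$-edges, $E$ changes its truth value.
\item At elements in $E$, $C^1_c$ holds iff $c$ is the right color, and $C^2_c$ holds iff $c$ is the left color. At other elements, left and right are exchanged.
\end{enumerate}
This can be written in each of the three logics.

\begin{lemma}
The instance is jointly consistent iff a tiling exists.
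\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $\A,a$ be the model at $u$, and write $\sim_i$ for $\sigma_{S_i}$-bisimilarity within $\A$. By Lemma~\ref{lem:tri}(a), a $P_i$-path of length three leads from $a$ to some $a_i\sim_i a$.

Call an element \emph{reachable} if a path of $P_1$- and $P_2$-edges leads to it from $a$. By Condition~3, it is in $E$ iff the path has even length. Let $e$ be reachable. Matching a path to $e$ from $a_i$ gives an element $e'\sim_i e$. It is reached from $a$ by a path that is three steps longer, so $e$ and $e'$ disagree on $E$.

Applying this alternately for $i=1$ and $i=2$, we obtain a \emph{row}
\[
e_0\sim_1 e_1\sim_2 e_2\sim_1 e_3\sim_2\cdots
\]
in which $e_j\in E$ iff $j$ is even. By Condition~4, the right color of $e_j$ is the left color of $e_{j+1}$ in any such row.

Choose an $R$-successor $e_0'$ of $e_0$. The bisimulations successively provide $R$-successors $e_j'$ of $e_j$ with $e_0'\sim_1e_1'\sim_2\cdots$. By Condition~2 this is again a row, and it fits on top of the previous one. Repeating this step tiles $\mathbb N^2$.

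$(\Leftarrow)$ Fix a tiling of $\mathbb Z^2$. Consider the group
\[
\Gamma=\langle s_1,s_2\mid s_1^6=s_2^6=1\rangle .
\]
Let $\epsilon\colon\Gamma\to\mathbb Z/2$ be the homomorphism sending both generators to $1$, and let $p_i=s_i^3$. The structure $\A$ has domain $\Gamma\times\mathbb N$. It has $P_i$-edges from $(g,n)$ to $(gs_i,n)$ and $R$-edges from $(g,n)$ to $(g,n+1)$. The predicate $E$ holds where $\epsilon(g)=0$.

The involutions $p_1,p_2$ generate an infinite dihedral group. Each orbit of its left action on $\Gamma$ can therefore be listed without repetition as $(g_j)_{j\in\mathbb Z}$, where $\epsilon(g_j)\equiv j \pmod 2$, $g_{j+1}=p_1g_j$ for even $j$, and $g_{j+1}=p_2g_j$ for odd $j$. Give $(g_j,n)$ the tile at position $(j,n)$, and interpret the $C^i_c$ by Condition~4. Then $\omega\A$ satisfies $\gamma$ at $(1,0)$.

Left multiplication by $p_i$ preserves all edges. It preserves the $C^i_c$ because horizontally adjacent tiles match. It moves every element by distance at least three: $g^{-1}p_ig$ has order two, whereas elements of word length one or two have order $6$, $3$, or $\infty$. So Lemma~\ref{lem:tri}(b), applied to the $\sigma_{S_i}$-reduct, gives a model for $u_i$. All non-private symbols in $\sigma_{u_i}$ belong to $\sigma_{S_i}$. Hence these two models, together with reducts of $\omega\A$ at all other nodes, witness joint consistency.
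\end{proof}

By Lemma~\ref{lem:char}, this proves Theorem~\ref{thm:main}(i). For the sequence $\Delta_{P_1},\gamma,\Delta_{P_2}$, each cut has a trivial interpolant, as in Example~\ref{ex}. What is undecidable is whether two compatible ones exist.

Symbols of scope $T$ are not essential. One can use two copies of each, with scopes $S_1$ and $S_2$, and let $\gamma$ declare them equal. So the result also holds when only consecutive formulas share symbols. As validity is decidable in all three logics, it follows that there is no computable bound on the size of sequence interpolants.

\section{Deciding Joint GF-Consistency}\label{sec:gf}

We prove Theorem~\ref{thm:main}(ii). Fix a laminar pattern of height $h$. We call the members of $\F$ and the singletons $\{v\}$ \emph{levels}. They form a tree under inclusion, and the children of $S\in\F$ in this tree partition $S$. Write $\sim_S$ for $\sigma_S$-bisimilarity between tuples from the structures $\A_v$ with $v\in S$. If $S\subseteq S'$, then $\sim_S$ implies $\sim_{S'}$.

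For $u\neq v$ we have $\sigma_{uv}=\sigma_S$, where $S$ is the least level containing both nodes. Thus joint consistency says that $\bar a_u\sim_S\bar a_v$ for all $S\in\F$ and all $u,v\in S$.

\subsection{Upper Bounds}

We put each $\varphi_v$ into normal form $Z_v(\bar x)\wedge\psi_v$ using private symbols. This does not affect joint consistency. The tuples $\bar a_v$ must all satisfy the same equalities. Trying each way of identifying variables in $\bar x$, we may therefore look for witnesses in which the $\bar a_v$ have no repetitions.

Let $w\geq2$ bound the width. In this subsection, all tuples have distinct elements and length at most $w$, and they may be empty. Subtuples are written $\bar a\circ f$, where $f$ is an injective map between sets of positions.

\smallskip\noindent\emph{Profiles.}
A \emph{$\{v\}$-profile} of length $m$ is an atomic $\sigma_v$-type of $m$ distinct variables, tagged with $v$. For $S\in\F$, an \emph{$S$-profile} of length $m$ is a set of profiles of length $m$ for the children of $S$, with at least one for each child, such that all atomic types occurring in it agree on $\sigma_S$. Restriction is defined as usual for types, and for sets by
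\begin{equation}\label{eq:res}
M\circ f=\{M'\circ f\mid M'\in M\}.
\end{equation}
A \emph{branch} of an $S$-profile $M$ is a chain $M_0\in M_1\in\dots\in M_r=M$, where $M_i$ is an $S_i$-profile and $S_0$ is a singleton.

Given witnesses of joint consistency, let $M_{\{v\}}(\bar a)$ be the atomic type of $\bar a$ in $\A_v$. For $S\in\F$ and a $\sigma_S$-guarded $\bar a$ in some $\A_v$ with $v\in S$, let
\[
M_S(\bar a)=\{M_{S'}(\bar b)\mid \bar b\sim_S\bar a\},
\]
where $S'$ is the child of $S$ containing the node of $\bar b$. Then
\begin{equation}\label{eq:comm}
M_S(\bar a\circ f)=M_S(\bar a)\circ f.
\end{equation}
This follows by induction on $S$, since the forth property extends every $\bar c\sim_S\bar a\circ f$ to some $\bar b\sim_S\bar a$ with $\bar b\circ f=\bar c$.

\smallskip\noindent\emph{Diagrams.}
A tuple may be guarded at one level while only some of its subtuples are guarded at a higher level. We record the profiles of all of them. A \emph{$v$-diagram} of length $m$ is a partial function $D$. Its arguments are pairs $(S,f)$, where $S\ni v$ is a level and $f$ selects a subtuple of an $m$-tuple, and $D(S,f)$ is an $S$-profile of the corresponding length. We require the following.
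\begin{itemize}
\item[(D1)] If $D(S,f)$ is defined, then $D(S,f\circ g)$ is defined and equals $D(S,f)\circ g$. If moreover $S'\ni v$ is a child of $S$, then $D(S',f)$ is defined and belongs to $D(S,f)$.
\item[(D2)] $D(\{v\},\id)$ is defined. We call it the \emph{type} of $D$. If $f$ selects a tuple that is $\sigma_S$-guarded within this type, then $D(S,f)$ is defined.
\end{itemize}
The restriction $D\circ f$ maps $(S,g)$ to $D(S,f\circ g)$. The \emph{$S$-view} of $D$ consists of the $\sigma_S$-part of its type and all entries $D(S',f)$ with $S'\supseteq S$.

Suppose that $D(S,\id)$ is defined and has a branch $M_0\in\dots\in M_r$ with $S_0=\{u\}$. The \emph{variant} of $D$ along this branch is the $u$-diagram $D'$ that has the same $S$-view as $D$ and satisfies $D'(S_i,f)=M_i\circ f$ for $i<r$. It satisfies (D1) by~\eqref{eq:res}. It satisfies (D2) because the types of $D$ and $D'$ agree on $\sigma_S$.

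A \emph{certificate} is a set $\D$ of diagrams such that every $v$-diagram $D\in\D$ satisfies (C1)--(C3) below, and (C4) holds.
\begin{itemize}
\item[(C1)] The type of $D$ satisfies the universal conjuncts of $\psi_v$.
\item[(C2)] Suppose that the premise of a witness conjunct of $\psi_v$ holds in the type of $D$, and that $f$ lists the elements involved. Then $D\circ f=D'\circ g$ for some $g$ and some $v$-diagram $D'\in\D$ whose type contains the required witnesses.
\item[(C3)] All restrictions and all variants of $D$ belong to $\D$.
\item[(C4)] There are $v$-diagrams $D_v\in\D$ of length $|\bar x|$, for $v\in T$, such that the type of $D_v$ contains $Z_v(\bar x)$, and $D_u$ and $D_v$ have the same $S$-view whenever $u,v\in S$.
\end{itemize}

\begin{lemma}\label{lem:read}
A jointly GF-consistent instance has a certificate.
\end{lemma}

\begin{proof}
Associate with a tuple $\bar a$ in $\A_v$ the function $(S,f)\mapsto M_S(\bar a\circ f)$, defined if $S=\{v\}$ or $\bar a\circ f$ is $\sigma_S$-guarded. By~\eqref{eq:comm}, this is a diagram. Tuples related by $\sim_S$ have the same $S$-view. Let $\D$ be the set of all these diagrams. Then (C1), (C2), (C4), and closure under restrictions are immediate.

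For variants, let $M_0\in\dots\in M_r$ be a branch of $M_S(\bar a)$. Put $\bar b_r=\bar a$. By the definition of profiles, we can successively choose $\bar b_{i-1}\sim_{S_i}\bar b_i$ with $M_{S_{i-1}}(\bar b_{i-1})=M_{i-1}$. Since the relations $\sim_{S_i}$ are nested, $\bar b_0\sim_{S_i}\bar b_i$ for all $i\geq1$. So $\bar b_0$ has profile $M_i$ at each level $S_i$, and it has the $S$-view of $\bar a$. Its diagram is the required variant.
\end{proof}

\begin{lemma}\label{lem:build}
An instance with a certificate is jointly GF-consistent.
\end{lemma}

\begin{proof}
We build $\B_v$ from \emph{bags}, which are tuples labeled with $v$-diagrams from $\D$. Start with a bag $\bar b_v$ labeled $D_v$. Whenever a bag $\bar c$ has label $D$, and $D\circ f=D'\circ g$ for a $v$-diagram $D'\in\D$, add a bag $\bar c'$ with label $D'$ such that $\bar c'\circ g=\bar c\circ f$ and all other elements of $\bar c'$ are fresh.

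A new bag agrees with the earlier ones on the old elements it contains. So every tuple inside a bag, including the empty tuple, has a well-defined diagram, and this diagram belongs to $\D$. Let an atom hold iff it lies inside a bag whose type contains it. By (C1), (C2), and (C4), $\B_v\models\varphi_v(\bar b_v)$.

Fix $S\in\F$ and $u,v\in S$. Let $I$ consist of all maps $\bar c\mapsto\bar d$ between tuples inside bags of $\B_u$ and $\B_v$ that have the same $S$-view. These maps are partial $\sigma_S$-isomorphisms, and $\bar b_u\mapsto\bar b_v$ is one of them. By symmetry, it remains to prove the forth property.

Let $\bar c\mapsto\bar d$ be in $I$, and let $\bar e$ be $\sigma_S$-guarded in $\B_u$. Then $\bar e$ lies inside a bag. By (D1) and (D2), its diagram $E$ is defined at $(S,\id)$. List the common elements of $\bar c$ and $\bar e$ as $\bar c\circ f=\bar e\circ g$, and let $F$ be the diagram of $\bar d\circ f$. The diagrams $F$ and $E\circ g$ have the same $S$-view, so
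\[
F(S,\id)=E(S,\id)\circ g .
\]
Let $\{v\}=S_0\subset\dots\subset S_r=S$ be the levels between $v$ and $S$. By (D1), the profiles $F(S_i,\id)$ form a branch of $F(S,\id)$. Using~\eqref{eq:res} from the top downwards, lift it to a branch $M_0\in\dots\in M_r$ of $E(S,\id)$ with $M_i\circ g=F(S_i,\id)$.

Let $E'$ be the variant of $E$ along this branch. It is a $v$-diagram, it belongs to $\D$ by (C3), and $E'\circ g=F$. The construction therefore provides a bag $\bar e'$ in $\B_v$ with label $E'$ and $\bar e'\circ g=\bar d\circ f$. The map $\bar e\mapsto\bar e'$ belongs to $I$ and agrees with $\bar c\mapsto\bar d$ on the common elements.
\end{proof}

The number of atomic types is $2$-exponential, and it is $1$-exponential for bounded width. Each level adds one exponential. A diagram has at most $(h+1)(w+1)!$ entries. So the number of diagrams is $(h{+}2)$-exponential, and $(h{+}1)$-exponential for bounded width.

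Conditions (C1)--(C3) are preserved under unions. The largest set satisfying them is computed by repeatedly deleting diagrams that violate them. It then suffices to test (C4) for this set. This gives the upper bounds for GF.

\smallskip\noindent\emph{The triguarded fragment.}
For TGF, we use only types that contain all $U$-atoms, and we add one condition.
\begin{itemize}
\item[(C5)] Any two $v$-diagrams of length one in $\D$, possibly equal, are the two restrictions of a $v$-diagram of length two in $\D$.
\end{itemize}
In Lemma~\ref{lem:read}, first replace each $\A_v$ by the structure $\A_v^\ast$ from Lemma~\ref{lem:char}. A bisimulation lifts to these structures by taking the finite injective maps whose projections belong to it. Now every diagram of length one is realized by at least two elements, and (C5) follows.

In Lemma~\ref{lem:build}, interleave the construction with a second kind of step. If two elements do not yet share a bag, make them a bag, with a label provided by (C5). Diagrams remain well defined, $U$ holds for all pairs in the limit, and the bisimulation argument is unchanged.

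The number of diagrams of length one is only $(h{+}1)$-exponential. We try every set $\mathcal U$ of them and run the deletion procedure on the diagrams whose restrictions of length one lie in $\mathcal U$. We accept if the result satisfies (C4) and contains the extensions that (C5) requires for all pairs from $\mathcal U$. This takes $(h{+}2)$-exponential time.

\subsection{Finite Bisimilar Models}

\begin{theorem}\label{thm:fin}
If a laminar GF-instance is jointly consistent, then this is witnessed by finite structures.
\end{theorem}

\begin{proof}
Take the structures $\B_v$ from Lemma~\ref{lem:build}. For $S\in\F$, let $\mathcal V_S$ be the set of $S$-views that are realized in $\B_v$ and defined at $(S,\id)$. The forth argument above applies to every tuple with such a view. In particular, $\mathcal V_S$ is the same for all $v\in S$. Expand $\B_v$ by a predicate $X_V$ for the tuples with view $V$, for each $V\in\mathcal V_S$. The expansion satisfies a GF-sentence $\xi_S$ stating that:
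\begin{enumerate}
\item every $\sigma_S$-guarded tuple of distinct elements satisfies some $X_V$, and no tuple satisfies two of these predicates;
\item a tuple in $X_V$ has distinct elements and the $\sigma_S$-type given by $V$, and its subtuples satisfy the corresponding $X_{V\circ f}$;
\item for all $V$ and $f$, every tuple in $X_{V\circ f}$ extends along $f$ to a tuple in $X_V$.
\end{enumerate}
Between any two models of $\xi_S$, the finite partial isomorphisms for $\sigma_S$ and the $X_V$ form a GF$(\sigma_S)$-bisimulation. Indeed, a guarded tuple lies in some $X_V$, and its overlap with the domain of a given map lies in some $X_{V\circ f}$. The image of the overlap then extends to a tuple in $X_V$. By 1 and 2, any two tuples in $X_V$ are isomorphic.

For each $v$, take a finite model of the conjunction of $\varphi_v$, all $\xi_S$ with $v\in S$, and the atomic type of $\bar b_v$ in the expansion. These models witness joint consistency.
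\end{proof}

Theorem~\ref{thm:fin} fails for every non-laminar pattern, since otherwise both the existence and the non-existence of interpolants would be r.e.

\subsection{Lower Bounds}\label{sec:lower}

We start with a reduction of width three that works for all three logics.

A \emph{tile system} consists of a finite set $Q$ of tiles, a set of initial tiles, maps $\mathrm{in}$ and $\mathrm{out}$ from $Q$ to an alphabet, and relations $H_{i,t}\subseteq Q^2$ for $i,t\in\{0,1\}$. An \emph{$N$-solution} is a map $\rho\colon\{0,1\}^\ast\to Q$ such that
\begin{itemize}
\item the tile of the empty word is initial;
\item $(\rho(z),\rho(zi))\in H_{i,t}$, where $t=1$ iff $N$ divides $|zi|$;
\item $\mathrm{in}(\rho(zz'))=\mathrm{out}(\rho(z))$ whenever $|z'|=N$.
\end{itemize}
Thus every path is divided into blocks of length $N$, and each block reads what the previous block wrote. We call the last requirement the \emph{delay condition}. We need two tile systems.

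\smallskip\noindent\emph{The counter system.}
Its tiles are the quadruples of bits $(b,c,f,\kappa)$ in which $f=1$ implies $b=0$. Such a tile reads $b$ and writes $b\oplus c$. The initial tile is $(0,1,1,1)$. Independently of $i$, the next tile must have
\[
(c',f',\kappa')=
\begin{cases}
(b\wedge c,\ f,\ 0)&\text{if }t=0,\\
(1,\ 0,\ b\wedge c)&\text{if }t=1.
\end{cases}
\]
Here $c$ is a carry and $f$ marks the first block. The conditions determine the tiles along every path. Block number $j$ spells $j \bmod 2^N$ in binary, and $\kappa=1$ exactly at the positions divisible by $N2^N$.

\smallskip\noindent\emph{The machine system.}
Let $\mathcal M$ be a halting alternating Turing machine. We normalize it so that each step consists of a universal binary choice followed by an existential choice of a transition, where the universal choice in the first step is irrelevant. Accepting configurations loop forever, and rejecting ones have no transition.

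Given an input word, we use tiles whose in-values along a block spell a configuration and whose out-values spell its successor. A tile also stores the in-values of the two neighboring cells and the transition applied in its block. This transition must be available for the direction $i$ by which the block was entered. In the first block, tiles count positions up to the length of the input and enforce the initial configuration. All these requirements concern consecutive tiles. The system is computable in polynomial time. For every $N$ exceeding the space used by $\mathcal M$, it has an $N$-solution iff $\mathcal M$ accepts.

\smallskip\noindent\emph{The instance.}
Every language in $(h{+}1)$-\Exp{} is accepted by an alternating machine in space less than $\exp_h(n)$, with $n$ polynomial in the input length~\cite{CKS}. Put
\[
N_0=2^n,\qquad N_k=N_{k-1}2^{N_{k-1}}.
\]
These numbers are powers of two, and $N_{h-1}\geq\exp_h(n)$. Let $\mathcal T_k$ be the counter system for $1\leq k<h$, and let $\mathcal T_h$ be the machine system. Each counter will serve as a yardstick for the next, as in Stockmeyer's classical construction~\cite{St}.

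Choose a chain $S_1\subset\dots\subset S_h=T$ in $\F$. Choose distinct nodes $u_0,u_1\in S_1$, and $u_k\in S_k\setminus S_{k-1}$ for $k\geq2$. We use binary symbols $R_0,R_1,P_1,\dots,P_h$ with scope $T$. For each letter $c$ of $\mathcal T_k$, we use unary symbols $\In^k_c$ and $\Out^k_c$ with scope $S_k$. For $0\leq k\leq h$, a \emph{$k$-edge} is an edge in one of $R_0,R_1,P_{k+1},\dots,P_h$, and a \emph{$k$-path} is a path of $k$-edges.

We place $\Delta_{P_k}(x)$ at $u_k$ for $k\geq1$, a formula $\gamma(x)$ at $u_0$, and $\top$ elsewhere. All further symbols of $\gamma$ are private and unary. It states the following.
\begin{itemize}
\item[(G1)] For $0\leq k\leq h$, a predicate $V_k$ holds at $x$ and is propagated along $k$-edges. Every element of $V_0$ has an $R_0$-successor and an $R_1$-successor.
\item[(G2)] The elements of $V_0$ carry an $n$-bit number. It is zero at $x$ and is incremented modulo $2^n$ along $0$-edges. On $V_0$, a predicate $K_0$ holds iff this number is zero.
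\item[(G3)] For $k\geq1$, every element of $V_k$ carries exactly one tile of $\mathcal T_k$, and $\In^k_c$ and $\Out^k_c$ hold there exactly for its in- and out-value. The tile at $x$ is initial. Along a $k$-edge $(y,z)$ with $y\in V_k$, the tiles are related by $H_{i,t}$. Here $i=1$ for $R_1$-edges and $i=0$ for the other kinds, and $t=1$ iff $K_{k-1}(z)$. For $k<h$, a predicate $K_k$ holds at an element of $V_k$ iff its tile has $\kappa=1$.
\item[(G4)] For $k\geq1$, all letters $c$, all $k$-edges $(y,z)$, and all elements $y'$:
\begin{align*}
K_{k-1}(y)\wedge\Out^k_c(y)&\to\Mem^k_c(z),\\
\neg K_{k-1}(y)\wedge\Mem^k_c(y)&\to\Mem^k_c(z),\\
K_{k-1}(y')\wedge\Mem^k_c(y')&\to\In^k_c(y').
\end{align*}
\end{itemize}
The formula $\gamma$ has polynomial size and can be written in each of the three logics. Note that (G4) checks the delay condition at only one position per block. Bisimilarity will transfer this check to all positions.

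\begin{lemma}\label{lem:lower}
The instance is jointly consistent iff $\mathcal T_h$ has an $N_{h-1}$-solution.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ Let $\A,a$ be the model at $u_0$. We show by induction on $k<h$ that, on every $k$-path from $a$, $K_k$ holds exactly at the positions divisible by $N_k$. For $k=0$ this is (G2).

Let $1\leq k\leq h$, assume the statement for $k-1$, and put $N=N_{k-1}$. Let $y_0y_1\cdots$ be a $k$-path from $a$. It is also a $(k{-}1)$-path, so the values of $t$ in (G3) are the correct ones.

To verify the delay condition at position $j$, choose $m$ such that $N$ divides $3m+j$. This is possible because $N$ is a power of two. By Lemma~\ref{lem:tri}(a), a $P_k$-path of length $3m$ leads from $a$ to some $y_0'\sim_{S_k}a$. Continue it by a $k$-path $y_0'y_1'\cdots$ with $y_l'\sim_{S_k}y_l$ for all $l$. The whole path is a $(k{-}1)$-path from $a$. Hence $K_{k-1}$ holds at $y_j'$ and $y'_{j+N}$ and nowhere in between. If $\Out^k_c$ holds at $y_j$, then it holds at $y_j'$. By (G4), $\In^k_c$ holds at $y'_{j+N}$, and so at $y_{j+N}$.

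Thus the tiles along every $k$-path from $a$ satisfy all conditions of an $N$-solution. For $k<h$, the counter system gives the statement for $k$. For $k=h$, choosing successors by (G1) gives a solution of $\mathcal T_h$.

$(\Leftarrow)$ Let the domain of $\A$ be the free group on $r_0,r_1,s_1,\dots,s_h$, with $R_i$-edges from $g$ to $gr_i$ and $P_k$-edges from $g$ to $gs_k$. Let $V_k$ be the set of positive words over $r_0,r_1,s_{k+1},\dots,s_h$. Let $K_k$ contain the words in $V_k$ whose length is divisible by $N_k$. Assign the numbers of (G2) and the counter tiles according to word length, and assign the tiles on $V_h$ according to the solution.

Let $F_k$ be the subgroup generated by $s_1,\dots,s_k$. Every element of $F_kV_k$ has a unique factorization $gz$ with $g\in F_k$ and $z\in V_k$. Let $\In^k_c$ and $\Out^k_c$ hold at $gz$ as prescribed by the tile of $z$, and let them be false outside $F_kV_k$. Let the $\Mem^k_c$ be the least sets satisfying the first two rules of (G4).

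An element satisfying both $K_{k-1}$ and $\Out^k_c$ lies in $V_{k-1}\cap F_kV_k$, so it has the form $s_k^mz$ with $z\in V_k$. From there, $\Mem^k_c$ is propagated for exactly $N_{k-1}$ steps, and $K_{k-1}$ holds only at the last of them. At that point $\In^k_c$ holds by the delay condition. So the third rule is satisfied too, and $\omega\A\models\gamma(1)$.

Left multiplication by $s_k^3$ preserves all edges and all $\In^j_c$ and $\Out^j_c$ with $j\geq k$. It is thus an automorphism of the $\sigma_{S_k}$-reduct. Its nontrivial powers move every element by distance at least three. Lemma~\ref{lem:tri}(b) gives the model for $u_k$, and we use reducts of $\omega\A$ at all other nodes.
\end{proof}

This proves $(h{+}1)$-\Exp-hardness. For GF and TGF of unbounded width we gain one more exponential by counting on pairs, following~\cite{Gr,JW}. Replace every variable $y$ by a pair $\mathbf y=(y_0,y_1)$ and double all arities. In the models, replace every element by two elements. Lemmas~\ref{lem:tri} and~\ref{lem:lower} carry over with pairs in place of elements. It remains to replace (G2) by a counter with $2^n$ bits.

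For an address $e\in\{0,1\}^n$, let $\mathbf y[e]=(y_{e_1},\dots,y_{e_n})$. Take private symbols $B$, $C$, and $J$, and write $B_e(\mathbf y)$ and $C_e(\mathbf y)$ for $B(\mathbf y,\mathbf y[e])$ and $C(\mathbf y,\mathbf y[e])$. For every $0$-edge $(\mathbf y,\mathbf z)$ starting in $V_0$, we require $J(\mathbf y,\mathbf z,\mathbf y[0^n],\mathbf z[0^n])$. For each $i\leq n$, we require that $J$ is preserved when the $i$th entries of its two address tuples are replaced by $y_1$ and $z_1$. Then $J(\mathbf y,\mathbf z,\mathbf y[e],\mathbf z[e])$ holds for all $e$. With $J$ as a guard, we state $C_{0^n}(\mathbf y)$ and
\begin{align*}
C_{e+1}(\mathbf y)&\leftrightarrow B_e(\mathbf y)\wedge C_e(\mathbf y)\qquad(e\neq1^n),\\
B_e(\mathbf z)&\leftrightarrow B_e(\mathbf y)\oplus C_e(\mathbf y),\\
K_0(\mathbf z)&\leftrightarrow B_{1^n}(\mathbf y)\wedge C_{1^n}(\mathbf y).
\end{align*}
The first line takes one sentence for each number of trailing ones in $e$. We also state that $K_0(\mathbf x)$ holds and, again with guard $J$, that all $B_e(\mathbf x)$ are false. These formulas are equality-free and have polynomial size. They give $N_0=2^{2^n}$, hence $N_{h-1}\geq\exp_{h+1}(n)$ and $(h{+}2)$-\Exp-hardness. This completes the proof of Theorem~\ref{thm:main}(ii).

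\section{Deciding Joint \FOt-Consistency}

The lower bound in Theorem~\ref{thm:main}(iii) is Lemma~\ref{lem:lower}. The upper bound follows from the next theorem, since one can guess the structures and check the formulas and the bisimulations in time polynomial in their size.

\begin{theorem}\label{thm:fo2}
A jointly consistent \FOt-instance of a laminar pattern of height $h$ has witnesses of $(2h{+}3)$-exponential size.
\end{theorem}

The difficulty is that \FOt{} can say that an element is unique, so elements and classes cannot be copied freely. We adapt the use of \emph{kings} in~\cite{GKV,JW} to nested classes.

Let the $\varphi_v$ be in normal form, and fix witnesses $\A_v,\bar a_v$ with disjoint domains. We use $\sim_S$ on single elements and let $\sim_{\{v\}}$ be equality. A \emph{link} is an atomic type $\tp(a,b)$ of two distinct elements of one structure.

\smallskip\noindent\emph{Labels and kings.}
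Suppose that the elements are colored so that the color of an element determines its structure. Let $M_{\{v\}}(a)$ be the color of $a$, and define $M_S(a)=\{M_{S'}(b)\mid b\sim_Sa\}$ as before. The \emph{label} of $a\in A_v$ is the sequence of all $M_S(a)$ with $v\in S$. If $a\sim_Sb$, then their labels agree at $S$ and above. The choice of elements along a branch in Lemma~\ref{lem:read} shows:
\begin{itemize}
\item[$(\ast)$] If the labels of $a$ and $b$ agree at $S$ and above, then for every $a'\sim_Sa$ there is some $b'\sim_Sb$ with the same label as $a'$.
\end{itemize}

We use two colorings. The first records the node $v$, the atomic type of the element, and the positions at which it occurs in $\bar a_v$. Let $\lambda$ be the resulting labeling. A \emph{king} is an element whose $\lambda$-label is unique. In particular, the elements of $\bar a_v$ are kings.

The second coloring records $\lambda(a)$ and the links from $a$ to all other kings in its structure. Let $\mu$ be the resulting labeling. The number of kings is $(h{+}1)$-exponential. So the number of second colors is $(h{+}2)$-exponential, and the number of $\mu$-labels is $(2h{+}2)$-exponential.

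\smallskip\noindent\emph{Admissible links.}
An element that is not a king may still have a unique $\mu$-label. To copy it, we need a link between its copies that respects all the bisimulations. Let $x,z\in A_v$, possibly equal. A link $\ell$ is \emph{admissible} for $(x,z)$ if one of the following holds, for some level $S_0\ni v$ and some $y\in A_v$:
\begin{itemize}
\item[(A1)] $x\neq z$ and $\ell=\tp(x,z)$;
\item[(A2)] $x\sim_{S_0}z\not\sim_{S_0}y$, $\lambda(y)=\lambda(z)$, and $\ell=\tp(x,y)$;
\item[(A3)] $z\sim_{S_0}x\not\sim_{S_0}y$, $\lambda(y)=\lambda(x)$, and $\ell=\tp(y,z)$.
\end{itemize}
An admissible link is realized in $\A_v$ and extends the atomic types of $x$ and $z$. Its converse is admissible for $(z,x)$. If $x$ is not a king, then (A2) with $S_0=\{v\}$ gives an admissible link for $(x,x)$. In cases (A2) and (A3), neither $x$ nor $z$ is a king, because by $(\ast)$ both labels also occur in the $\sim_{S_0}$-class of $y$.

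\begin{lemma}\label{lem:adm}
Let $\ell$ be admissible for $(x,z)$, and let $x'\sim_Sx$ with $S\in\F$. Then there are $z'\sim_Sz$ and a link $\ell'$ that is admissible for $(x',z')$ and agrees with $\ell$ on $\sigma_S$.
\end{lemma}

\begin{proof}
Case (A1) is the definition of bisimulation. In the other cases, keep $y$ fixed and take $S_0$ as large as possible. The levels $S$ and $S_0$ both contain $v$, so they are comparable.

If $S\supsetneq S_0$, then $x\sim_Sy\sim_Sz$ by the maximality of $S_0$. Matching the pair that realizes $\ell$, starting from $x'$, gives $z'$ and a link of kind (A1).

Now let $S\subseteq S_0$. In case (A2), the bisimulation gives $y'\sim_Sy$ such that $\ell'=\tp(x',y')$ agrees with $\ell$ on $\sigma_S$. By $(\ast)$ there is $z'\sim_Sz$ with $\lambda(z')=\lambda(y')$. In case (A3), $(\ast)$ gives $y'\sim_Sy$ with $\lambda(y')=\lambda(x')$. The bisimulation then gives $z'\sim_Sz$ such that $\ell'=\tp(y',z')$ agrees with $\ell$ on $\sigma_S$.

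In both cases, $x',y',z'$ lie in one structure. They belong to the $\sim_{S_0}$-classes of $x,y,z$, respectively, since $\sim_S$ implies $\sim_{S_0}$. So $\ell'$ is admissible by the same clause as $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo2}]
Let $\B_v$ consist of the kings of $\A_v$ and countably infinitely many elements for each $\mu$-label of a non-king of $\A_v$. The labels determine the atomic types of elements and all links that involve a king. We choose the other links so that:
\begin{itemize}
\item[(B1)] for $b\neq d$, the link $\tp(b,d)$ is admissible for some $(x,z)$ with $\mu(x)=\mu(b)$ and $\mu(z)=\mu(d)$;
\item[(B2)] if $\ell$ is admissible for $(x,z)$ and $\mu(b)=\mu(x)$, then $\tp(b,d)=\ell$ for some $d\neq b$ with $\mu(d)=\mu(z)$.
\end{itemize}
Where a king is involved, only (A1) applies, and both conditions already hold. We enumerate the remaining requirements of (B2) and meet each with an element $d$ not used so far. Every pair that is left over receives an arbitrary link allowed by (B1). One exists by (A1) or (A2).

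By (B1), $\B_v$ satisfies the universal conjuncts. By (B2), it satisfies the $\forall\exists$-conjuncts. The tuple $\bar a_v$ consists of kings and keeps its type. Hence $\B_v\models\varphi_v(\bar a_v)$.

For $S\in\F$, write $b\approx_Sb'$ if the $\mu$-labels of $b$ and $b'$ agree at $S$ and above. We show that $\approx_S$ is an \FOt$(\sigma_S)$-bisimulation between the $\B_v$ with $v\in S$. It preserves atomic $\sigma_S$-types, and each of its classes meets all these structures, because the same is true of $\sim_S$.

Let $b\approx_Sb'$, and let $d\neq b$ be in the structure of $b$. Take $(x,z)$ as in (B1). By $(\ast)$ for $\mu$, there is $x'\sim_Sx$ with $\mu(x')=\mu(b')$. Take $z'$ and $\ell'$ from Lemma~\ref{lem:adm}. By (B2), there is $d'\neq b'$ with $\tp(b',d')=\ell'$ and $\mu(d')=\mu(z')$. Then $d'\approx_Sd$, as required. Corresponding elements of $\bar a_u$ and $\bar a_v$, for $u,v\in S$, are related by $\approx_S$. So the $\B_v$ witness joint consistency.

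Finally, name the classes of $\approx_S$ by fresh unary predicates. Let $\xi_S$ be an \FOt-sentence saying that these predicates are nonempty and partition the domain. For each class, $\xi_S$ also specifies the atomic $\sigma_S$-type of its elements and exactly which $\sigma_S$-links they have into each class. Between any two models of $\xi_S$, satisfying the same predicate is a bisimulation.

The conjunction of $\varphi_v$, all $\xi_S$ with $v\in S$, and the expanded atomic type of $\bar a_v$ is satisfiable and has $(2h{+}2)$-exponential size. It therefore has a model of $(2h{+}3)$-exponential size. These models are the required witnesses.
\end{proof}

When the laminar pattern is part of the input, all our algorithms run in time bounded by a tower of exponentials of height linear in the input size. The reduction of Section~\ref{sec:lower} is polynomial in $h$ and the input length if we take for $T$ a path with $h+1$ nodes and for $\F$ its initial segments with at least two nodes. This gives \textsc{Tower}-completeness and finishes the proof of Theorem~\ref{thm:main}.

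\section{Conclusion}

For GF, \FOt, and TGF, tree interpolant existence is decidable exactly for the laminar patterns. The decidability of interpolant existence for two formulas is the first level of a hierarchy whose complexity we have determined exactly for GF and TGF. It does not extend to sequences in which consecutive formulas share incomparable vocabularies, which is the usual situation in verification. There the CIP cannot be replaced by a decision procedure.

We have not found the exact complexity for \FOt{} at a fixed height. For $h=1$, the \textsc{coN2ExpTime} bound of~\cite{JW} is better than ours, and we conjecture that the problem is \textsc{coN}$(h{+}1)$\Exp-complete in general. Other questions are how large laminar tree interpolants must be, and whether the dichotomy holds for the description logics studied in~\cite{AJMOW}.

\end{document}
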